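# Geometric density for stationary random subgroups of CAT(0) isometry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchesne, Glasner, Lazarovich and Lécureux proved that geometric density passes from a group to its non-trivial invariant random subgroups. We show that their theorem is the zero-entropy case of a sharp inequality for stationary random subgroups. When the group contains a rank-one isometry, we remove their dimension hypothesis for proper spaces. Gekhtman and Levit expected discrete stationary random subgroups to be geometrically dense. We prove this in the rank-one case and for proximal random subgroups of discrete groups, and we give a counterexample in $\mathrm{SL}_3(\mathbb R)$.

## 1. Introduction

Throughout, $X$ is a complete, separable, irreducible CAT(0) space, neither a point nor a line, with base point $o$. A *convex set* is a non-empty closed convex subset of $X$. A group of isometries is *minimal* if it preserves no proper convex set. It is *geometrically dense* if it is minimal and fixes no point of $\partial X$.

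Give $\mathrm{Is}(X)$ the topology of pointwise convergence. Let $\mathrm{Sub}$ be its space of closed subgroups, with the Effros Borel structure and the conjugation action. For proper $X$ this is the Chabauty Borel structure.

Fix a probability measure $\mu$ on $\mathrm{Is}(X)$. **We assume that the closed semigroup generated by $\operatorname{supp}\mu$ is a geometrically dense group $G$.** A measure $\nu$ is *stationary* if $\mu*\nu=\nu$. A *stationary random subgroup* is a stationary probability measure on $\mathrm{Sub}$. The Furstenberg entropy of a stationary measure is
$$h_\mu(\nu)=\int D(g\nu\,\|\,\nu)\,d\mu(g),$$
where $D$ is relative entropy. It vanishes for invariant measures. Write $w_n=g_1\cdots g_n$ for the $\mu$-random walk.

We consider three settings.

- **(P)** $X$ is proper and its Tits boundary is finite-dimensional.
- **(T)** $X$ has finite telescopic dimension and $\int d(o,go)\,d\mu(g)<\infty$.
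- **(R)** $X$ is proper and $G$ contains a rank-one isometry, that is, one with an axis bounding no flat half-plane.

### Previous results

Caprace and Monod proved geometric density for normal subgroups [CM1, Theorem 1.10] and for subgroups of finite covolume [CM2, Theorem 2.4]. The main theorem of [DGLL] proves it for non-trivial invariant random subgroups, for the spaces in (P) and (T).

The best results I know for stationary random subgroups on general CAT(0) spaces are those of Gekhtman and Levit [GL]. For proper, cocompact, geodesically complete spaces, they prove density *assuming* that the random subgroup fixes no boundary point [GL, Proposition 1.7]. They expect that discreteness can replace this assumption. They obtain results of that kind for Gromov hyperbolic spaces and for products of CAT(−1) spaces [GL, Theorems 1.5 and 1.8]. For suitable random walks on a whole semisimple Lie group, there are more precise results of Frączyk and Gelander [FG].

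### New results

Let $h_\partial(\mu)$ be the infimum of $h_\mu(\lambda)$ over stationary probability measures $\lambda$ on $\partial X$. We use the conventions $\inf\emptyset=\infty$ and $\infty\cdot0=0$.

**Theorem A.** *Assume (P) or (T).*

1. *There are an invariant set $\mathcal P\subset\mathrm{Sub}$ and an $\mathrm{Is}(X)$-equivariant map $\xi:\mathcal P\to\partial X$, both universally measurable, with the following property. For every stationary random subgroup, almost every $H$ is trivial, is geometrically dense, or lies in $\mathcal P$.*
2. *We have $h_\partial(\mu)>0$, and every stationary random subgroup $\nu$ satisfies*
$$h_\mu(\nu)\ \ge\ h_\partial(\mu)\cdot\nu\{H: H\ne1\text{ and }H\text{ is not geometrically dense}\}.$$

Thus every non-trivial ergodic stationary random subgroup of entropy less than $h_\partial(\mu)$ is geometrically dense. The constant is optimal. On real hyperbolic space, the map $\eta\mapsto\mathrm{Stab}(\eta)$ is injective, so it turns any stationary measure on $\partial X$ into a non-dense random subgroup of the same entropy.

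Theorem A contains [DGLL, Theorem 1.3]. In that setting $X$ is separable, by minimality. Choose $\mu$ with finite first moment, charging every element in the image of a countable dense subgroup of the acting group. Replace each random subgroup by the closure of its image in $\mathrm{Is}(X)$. The resulting measure is invariant, so its entropy is zero.

**Theorem B.** *Assume (R), with no dimension or moment hypothesis. Let $\nu$ be a stationary random subgroup.*

1. *Almost every non-trivial discrete $H$ is geometrically dense.*
2. *If $\nu$ is $G$-invariant, almost every non-trivial $H$ is geometrically dense.*

**Theorem C.** *Assume (P), and that $G$ is discrete. Let $\nu$ be a stationary random subgroup concentrated on subgroups of $G$.*

1. *Almost every $H$ has trivial amenable radical. Consequently $G$ is C\*-simple.*
2. *If $\nu$ is $\mu$-proximal, meaning that $w_n\nu$ converges almost surely to a Dirac mass, then almost every non-trivial $H$ is geometrically dense.*

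C\*-simplicity was known here for linear groups [BKKO] and in the rank-one case (see [MWY]). Theorem C assumes neither.

**Theorem D.** *Let $X=\mathrm{SL}_3(\mathbb R)/\mathrm{SO}(3)$. There is a discrete, geometrically dense free group $\Gamma<\mathrm{SL}_3(\mathbb R)$ of rank two with the following property. For every probability measure $\mu$ on $\Gamma$, there is a $\mu$-stationary random subgroup of $\mathrm{SL}_3(\mathbb R)$ which almost surely is discrete, is free of infinite rank, and fixes a point of $\partial X$.*

So discreteness cannot replace the fixed-point assumption in [GL, Proposition 1.7], even for irreducible $X$ and finitely supported symmetric $\mu$. As that proposition allows, the random subgroup in Theorem D is not required to lie in $\Gamma$. I do not know whether proximality can be dropped from Theorem C(2).

## 2. Tools

Write $d_h(x)=d(hx,x)$. The Tits angle $\angle$ is lower semicontinuous for the cone topology [BH, II.9.5]. A convex Lipschitz function that is bounded above on one ray to $\eta$ is non-increasing on every ray to $\eta$. In particular, all its non-empty sublevel sets have the same boundary.

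For $\Delta\subset\partial X$ put
$$A(\Delta)=\{\zeta\in\Delta:\angle(\zeta,\eta)\le\pi/2\text{ for all }\eta\in\Delta\}.$$
This set has diameter at most $\pi/2$, and it is closed if $\Delta$ is.

Let $\mathcal C$ be the compact metrizable space of convex 1-Lipschitz functions vanishing at $o$. Isometries act on it continuously and affinely by $(gf)(x)=f(g^{-1}x)-f(g^{-1}o)$. Let $\mathcal H\subset\mathcal C$ be the compact set of limits of functions $d(\cdot,x_k)-d(o,x_k)$ with $d(o,x_k)\to\infty$. It contains the Busemann functions $b_\eta$, and for proper $X$ it is identified with $\partial X$. Let $\mathcal B$ be its closed convex hull.

We use the following known facts, under our standing assumptions.

**(F1)** An isometry with constant displacement is trivial, since $X$ has no line factor [BH, II.6.15].

**(F2)** If a chain of convex sets, all with boundary $\Delta$, has empty intersection, then $A(\Delta)\neq\emptyset$. See the proofs of [CM1, Proposition 3.2] and [CL, Theorem 1.1].

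**(F3)** Under (P) or (T), if $C$ is convex and $A(\partial C)\ne\emptyset$, then $A(\partial C)$ has a unique intrinsic circumcentre [BL]. In case (T) the Tits boundary is finite-dimensional by [CL, Proposition 2.1].

**(F4)** If a group has a minimal invariant convex set $M$, the union of all such sets is a convex set $M\times T$, in which they are the slices $M\times\{t\}$ [Mo, Remarks 39]. For proper $X$, the same holds for the convex sets that are minimal among those with a given boundary [CM1, Proposition 3.6].

**(F5)** No element of $\mathcal H$ is affine. Under (T) this is [CL, Proposition 4.8]. For proper $X$, see [AB, 1.7] and the proof of [CM2, Proposition 2.1].

**(F6)** Let $X$ be proper and let $a$ be a rank-one isometry with endpoints $a^\pm$. Then $a^n\to a^+$ uniformly on compact subsets of $\overline X\setminus\{a^-\}$. For $\eta\in\partial X\setminus\{a^+\}$ we have $\angle(\eta,a^+)=\pi$. For such $\eta$ there are also a neighbourhood $V$ of $a^+$ in $\overline X$ and a bounded set meeting every ray from $V\cap X$ to $\eta$ [Bal, III.3.1 and III.3.3].

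**(F7)** A probability measure $m$ on $X$ with finite first moment has a barycentre $b$. Barycentres satisfy Jensen's inequality, are 1-Lipschitz for the $L^1$-Wasserstein distance, and satisfy
$$d(o,b)^2\le\int\big(d(o,y)^2-d(b,y)^2\big)\,dm(y).\tag{1}$$
Any four points satisfy
$$\big|d(y,x)^2-d(o,x)^2-d(y,x')^2+d(o,x')^2\big|\le2\,d(o,y)\,d(x,x').\tag{2}$$
See [St, §§2, 4, 6].

**(F8)** For $f\in\mathcal C$, let $J_fx$ be the unique minimizer of $f+\frac12d(x,\cdot)^2$. The map $J_f$ is 1-Lipschitz, and its fixed points are the minimizers of $f$ [Bač, §2.2]. Any 1-Lipschitz self-map of $X$ with a bounded orbit fixes the asymptotic centre of that orbit.

**(F9)** Let $S$ be a complete probability space and $Y$ a Polish space. A measurable subset of $S\times Y$ has measurable projection to $S$. If its sections are closed, it has a sequence of measurable selections that is dense in every non-empty section [CV, Chapter III].

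We also use the following consequence of the assumption on $\mu$. Let $Y$ be a closed subset of a continuous $G$-space. If for each $y\in Y$ we have $gy\in Y$ for $\mu$-almost every $g$, then $Y$ is $G$-invariant. In particular, supports of stationary measures are $G$-invariant. The same holds for the image $\check\mu$ of $\mu$ under inversion.

The first lemma follows the method of Adams and Ballmann [AB].

**Lemma 2.1.** *Assume (P) or (T). The only $G$-fixed element of $\mathcal C$ is $0$, and $0\notin\mathcal B$.*

*Proof.* Let $f$ be $G$-fixed. The common boundary $\Delta$ of its non-empty sublevel sets is $G$-invariant. If $f$ had no minimum, (F2) and (F3) would give a $G$-fixed boundary point. So $f$ has a minimum. Its set of minimizers is $G$-invariant, hence equals $X$, and $f=0$.

Choose a dense sequence $(x_i,y_i)$ in $X^2$, with midpoints $z_i$, and put
$$E(f)=\sum_i2^{-i}\,\frac{f(x_i)+f(y_i)-2f(z_i)}{1+d(x_i,y_i)}.$$
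This functional is continuous, affine and non-negative on $\mathcal C$, and it vanishes exactly on affine functions. By (F5) it has a positive lower bound on $\mathcal H$, hence on $\mathcal B$. ∎

**Lemma 2.2.** *Assume (R), and let $a\in G$ have rank one. Every non-empty closed $G$-invariant subset of $\partial X$ contains $a^+$ and $a^-$. Moreover $G$ has no finite orbit in $\partial X$.*

*Proof.* Such a subset is not a single point, so the first claim follows from (F6) applied to $a$ and $a^{-1}$. By (F6) again, a finite orbit must equal $\{a^+,a^-\}$. The union of the lines joining these two points is then an invariant convex set of the form $\mathbb R\times T$ [BH, II.2.14]. By minimality it equals $X$, which is excluded. ∎

## 3. Stationary random convex sets are trivial

In this section $(S,\nu)$ is a standard Borel $G$-space with a stationary probability measure. We also allow its normalized restriction to an invariant measurable subset.

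**Lemma 3.1.** *Assume (P) or (R). If the boundary of a convex set $C$ contains a non-empty $G$-invariant set $\Lambda$, then $C=X$.*

*Proof.* Let $C_0$ be the closed convex hull of the rays from $o$ to $\Lambda$, and put $\Delta=\partial C_0$. If $C'$ is convex and $\Lambda\subset\partial C'$, then $C_0$ lies in the closed $d(o,C')$-neighbourhood of $C'$, so $\Delta\subset\partial C'$. Thus $\Delta$ is the smallest boundary of a convex set that contains $\Lambda$. In particular it is $G$-invariant.

We have $A(\Delta)=\emptyset$. Otherwise, under (P) its circumcentre would be $G$-fixed. Under (R) it would contain $a^+$ and $a^-$, which are at angle $\pi$.

By (F2) and Zorn's lemma, there is a convex set $Y$ minimal among those with boundary $\Delta$. By (F4), the union of all such sets is a $G$-invariant convex set $Y\times T$, so it equals $X$. Since $Y$ is unbounded and $X$ is irreducible, $Y=X$. Now $\partial C\supset\Delta=\partial X$, so the minimality of $Y$ gives $C=X$. ∎

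**Lemma 3.2.** *Let $X$ be proper. There is a $\check\mu$-stationary probability measure $\check\lambda$ on $\partial X$ with the following property. Let $\ell:S\times X\to[0,\infty)$ be measurable in $s$ and continuous in $x$, with $\ell(gs,gx)=\ell(s,x)$. Then for almost every $s$, $\check\lambda$-almost every boundary point is a limit of points $x_i\in X$ with $\sup_i\ell(s,x_i)<\infty$.*

*Proof.* Let $\check\lambda$ be a subsequential limit, on $\overline X$, of
$$m_N=\frac1N\sum_{n=1}^N\check\mu^{*n}*\delta_o.$$
It is $\check\mu$-stationary.

Suppose $\check\lambda(X)>0$. For large $r$, the function $u(x)=\check\lambda(\overline B(x,r))$ is non-zero and upper semicontinuous. It tends to $0$ at infinity and satisfies $u(x)=\int u(gx)\,d\mu(g)$. Its set of maximizers is therefore non-empty, compact and $G$-invariant. The circumcentre of that set is $G$-fixed, contradicting minimality. So $\check\lambda$ is carried by $\partial X$.

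Let $E_R(s)$ be the closure of $\{\ell(s,\cdot)<R\}$ in $\overline X$. It depends measurably on $s$, being determined by the values of $\ell(s,\cdot)$ on a countable dense set. Since $\ell(s,g^{-1}o)=\ell(gs,o)$, stationarity gives
$$\int m_N(E_R(s))\,d\nu(s)\ge\nu\{s:\ell(s,o)<R\}.$$
By the portmanteau theorem and the reverse Fatou lemma, the same inequality holds with $\check\lambda$ in place of $m_N$. Now let $R\to\infty$. ∎

**Proposition 3.3.** *Assume (P), (T) or (R). Let $s\mapsto C_s$ be an equivariant family of convex sets such that $s\mapsto d(x,C_s)$ is measurable for every $x$. Then $C_s=X$ almost surely.*

*Proof under (P) or (R).* Apply Lemma 3.2 to $\ell(s,x)=d(x,C_s)$. Almost surely the closed set $\partial C_s$ contains $\operatorname{supp}\check\lambda$. Lemma 3.1 gives $C_s=X$.

*Proof under (T).* Replace $\mu$ by $\sum_{n\ge0}2^{-n-1}\mu^{*n}$. This preserves stationarity and finiteness of the first moment. Now $\operatorname{supp}\mu=G$ and $\mu\{1\}>0$. Let $\beta(x)$ be the barycentre of the law of $g^{-1}x$, where $g$ has law $\mu$. By (F7), $\beta$ is 1-Lipschitz.

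*Step 1: $\beta$ has a fixed point.* It suffices to show that $d(o,\beta x)<d(o,x)$ whenever $d(o,x)$ is large. A large ball is then $\beta$-invariant, and (F8) applies.

Suppose instead that $r_k=d(o,x_k)\to\infty$ and $d(o,\beta x_k)\ge r_k\ge1$. Put $|g|=d(o,go)$, $c=d(o,\beta o)$ and
$$I_k(g)=r_k^{-2}\big(d(o,g^{-1}x_k)^2-d(\beta x_k,g^{-1}x_k)^2\big).$$
By (1), $\int I_k\,d\mu\ge1$. We also have
$$I_k(g)\le(1+|g|/r_k)^2\qquad\text{and}\qquad I_k(g)\le2(1+c)(1+|g|).$$
The second bound uses $p^2-q^2\le2p(p-q)$ and $d(o,\beta x_k)\le r_k+c$.

Dominated convergence gives $\int(I_k-1)^+d\mu\to0$, and hence $I_k\to1$ in $L^1(\mu)$. Along a subsequence, therefore, $d(\beta x_k,g^{-1}x_k)/r_k\to0$ for almost every $g$. This includes $g=1$, so $d(gx_k,x_k)/r_k\to0$ for almost every $g$.

Let $f_k=d(\cdot,x_k)-r_k$. Apply (2) with $x=x_k$ and $x'=gx_k$, and divide by $2r_k$. This gives $f_k-gf_k\to0$ pointwise for almost every $g$. Any limit point of $(f_k)$ is then a $G$-fixed element of $\mathcal H$, contradicting Lemma 2.1.

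*Step 2.* Let $\beta x=x$ and put $u(s)=d(x,C_s)$. Jensen's inequality gives
$$u(s)\le\int u(gs)\,d\mu(g).$$
Under $\mu\times\nu$, the variables $u(gs)$ and $u(s)$ have the same law. Their difference is bounded in absolute value by the integrable function $d(gx,x)$. Truncating $u$ and using dominated convergence shows that the difference has mean zero. So the displayed inequality is an equality almost everywhere.

Apply Jensen's inequality again, to the bounded strictly concave function $1-e^{-t}$ on $[0,\infty)$. The two sides have the same mean, so $u(gs)=u(s)$ for almost every $(g,s)$.

Hence for almost every $s$, the function $d(\cdot,C_s)$ is constant on $Gx$. The closed convex hull of $Gx$ is $X$, so $d(\cdot,C_s)$ is bounded and $\partial C_s=\partial X$. In a space of finite telescopic dimension with minimal isometry group, no proper convex set has full boundary [CL, Proposition 1.8(iv)]. Thus $C_s=X$. ∎

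## 4. Proof of Theorem A

The use of the union of minimal sets and of the commutator subgroup follows [DGLL].

Let $K_H(x)$ be the closed convex hull of $Hx$. The Hausdorff distance between $K_H(x)$ and $K_H(y)$ is at most $d(x,y)$, so $\Delta_H=\partial K_H(x)$ does not depend on $x$. Let $Z_H$ be the union of the minimal $H$-invariant convex sets, and put $H'=\overline{[H,H]}$. Define
$$B_H=\begin{cases}A(\Delta_H)&\text{if this set is non-empty},\\ A(\Delta_{H'})&\text{otherwise,}\end{cases}\qquad\qquad \mathcal P=\{H:B_H\ne\emptyset\}.$$
Under (P) or (T), let $\xi(H)$ be the circumcentre of $B_H$ for $H\in\mathcal P$. All these objects are $\mathrm{Is}(X)$-equivariant. In particular $H$ fixes $\xi(H)$.

**Lemma 4.1.** *These objects are measurable for the completion of any Borel probability measure on $\mathrm{Sub}$.*

*Proof.* There are Borel maps $h_i:\mathrm{Sub}\to\mathrm{Is}(X)$ such that the $h_i(H)$ are dense in $H$. It follows that $H\mapsto H'$ is Borel. Iterated midpoints of the points $h_i(H)x$ give Borel maps $y_i(H,x)$ whose values are dense in $K_H(x)$. Hence $d(y,K_H(x))$ is jointly Borel.

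We have $x\in Z_H$ if and only if $x\in K_H(y_i(H,x))$ for every $i$. So $Z_H$ has a Borel graph. So does $\Delta_H$, since $\eta\in\Delta_H$ if and only if the integer points of the ray $[o,\eta)$ lie in $K_H(o)$.

The space $\partial X$ is Polish. By lower semicontinuity, the supremum of $\angle(\zeta,\cdot)$ over a set can be computed on a dense subset. So (F9) shows that $A(\Delta_H)$ and $B_H$ have measurable graphs, that $\mathcal P$ is measurable, and that
$$r(H,\zeta)=\sup_{\eta\in B_H}\angle(\zeta,\eta)$$
is jointly measurable. By the projection theorem, $\inf_{\zeta\in B_H}r(H,\zeta)$ is measurable. The unique minimizer $\xi(H)$ thus has a measurable graph, and so is measurable. ∎

**Proposition 4.2.** *Assume (P), (T) or (R), and let $\nu$ be a stationary random subgroup. For almost every $H$:*

1. *if $Z_H\neq\emptyset$, then $H$ is trivial or minimal;*
2. *$H$ is trivial, is geometrically dense, or lies in $\mathcal P$.*

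*Proof.* (1) Apply Proposition 3.3 on the invariant set $\{Z_H\ne\emptyset\}$. With (F4), it gives $X=Z_H=M\times T$. By irreducibility, either $M=X$ and $H$ is minimal, or $M$ is a point and $H$ fixes every point.

(2) Every $H$-invariant convex subset of $K_H(o)$ has boundary $\Delta_H$. If $A(\Delta_H)=\emptyset$, then (F2) and Zorn's lemma give $Z_H\ne\emptyset$. The law of $H'$ is also stationary. So by (1), for almost every $H\notin\mathcal P$, each of $H$ and $H'$ is trivial or minimal.

Let such an $H$ be non-trivial, hence minimal. If $H'$ were trivial, then each $d_h$ with $h\in H$ would be an $H$-invariant convex function, hence constant. This contradicts (F1). So $H'$ is minimal.

If $H$ fixed $\eta\in\partial X$, then $H'$ would lie in the kernel of the Busemann character and would preserve every horoball at $\eta$. This contradicts the minimality of $H'$. So $H$ is geometrically dense. ∎

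This proves Theorem A(1).

*Proof of Theorem A(2).* Suppose $\lambda_n$ are stationary measures on $\partial X$ with $h_\mu(\lambda_n)\to0$. By Pinsker's inequality, along a subsequence $\|g\lambda_n-\lambda_n\|\to0$ in total variation for $\mu$-almost every $g$. The functions $f_n=\int b_\eta\,d\lambda_n(\eta)$ lie in $\mathcal B$ and satisfy
$$|(gf_n)(x)-f_n(x)|\le d(o,x)\,\|g\lambda_n-\lambda_n\|.$$
Any limit point of $(f_n)$ is a $G$-fixed element of $\mathcal B$, contradicting Lemma 2.1. Hence $h_\partial(\mu)>0$.

By part (1), it remains to show that $h_\mu(\nu)\ge p\,h_\partial(\mu)$ when $p=\nu(\mathcal P)>0$. Let $\nu_1=\nu|_{\mathcal P}/p$. Then $\lambda=\xi_*\nu_1$ is a stationary probability measure on $\partial X$. Since $\mathcal P$ is invariant, and relative entropy does not increase under push-forward,
$$D(g\nu\|\nu)\ge p\,D(g\nu_1\|\nu_1)\ge p\,D(g\lambda\|\lambda).$$
Integrating over $g$ finishes the proof. ∎

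## 5. Isometries with large fixed sets are contracted

Call a probability measure $\lambda$ on $\mathcal C$ *contractible* if the weak-\* closure of $G\lambda$ contains $\delta_f$ for some function $f$ with no minimum. Note that Busemann functions have no minimum. The next proposition is the main step towards Theorems B and C.

**Proposition 5.1.** *Assume (P) or (R). Let $\lambda$ be a contractible stationary probability measure on $\mathcal C$. If $h\in\mathrm{Is}(X)$ fixes a set of positive $\lambda$-measure pointwise, then $w_n^{-1}hw_n\to1$ with positive probability.*

*Proof.* Let $f$ be as in the definition of contractibility, and let $F\subset\mathcal C$ be the closed set of $h$-fixed points. Put $h_n=w_n^{-1}hw_n$. Its fixed set is $F_n=w_n^{-1}F$.

*Step 1: limits of the sets $F_n$ contain $Gf$.* We use a standard martingale argument from Furstenberg's boundary theory. Put $u(g)=(g\lambda)(F)$. Then $M_n=u(w_n)$ is a bounded martingale. Its limit $\alpha$ has mean $\lambda(F)>0$. For each $k$,
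$$\sum_n\mathbb E\int|u(w_ng)-u(w_n)|^2\,d\mu^{*k}(g)=\sum_n\big(\mathbb EM_{n+k}^2-\mathbb EM_n^2\big)\le k.$$
So almost surely $(g\lambda)(F_n)=u(w_ng)\to\alpha$ for a dense set of $g\in G$. Fix such a path with $\alpha>0$.

Let $F_\infty$ be any subsequential Hausdorff limit of $(F_n)$. Then $(g\lambda)(F_\infty)\ge\alpha$ for a dense set of $g$. The measures giving mass at least $\alpha$ to the closed set $F_\infty$ form a weak-\* closed set. That set contains the closure of $G\lambda$, and so contains every $\delta_{gf}$. Hence $Gf\subset F_\infty$.

*Step 2: distance functions to sublevel sets become constant.* Let $\tau=\inf d_h=\inf d_{h_n}$, and fix $r>\tau$. Put
$$C_n=\{d_{h_n}\le r\},\qquad\varphi_n=d(\cdot,C_n)-d(o,C_n).$$
We claim that $\varphi_n\to0$. Take any subsequence along which $\varphi_n\to\varphi$ and $F_n\to F_\infty$.

Given $f'\in Gf$, choose $f_n\in F_n$ converging to $f'$. The map $J_{f_n}$ is 1-Lipschitz and commutes with $h_n$. It therefore maps $C_n$ into itself, and so $\varphi_n\circ J_{f_n}\le\varphi_n$.

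The points $J_{f_n}x$ lie in the compact ball $\overline B(x,2)$. By uniqueness of the minimizer, they converge to $J_{f'}x$. Thus
$$\varphi\circ J_{f'}\le\varphi\qquad\text{for all }f'\in Gf.$$

Since $f$ has no minimum, (F8) shows that the orbit $(J_f^ko)_k$ is unbounded. Let $\eta\in\partial X$ be an accumulation point. For $g\in G$,
$$\varphi(gJ_f^ko)=\varphi(J_{gf}^k\,go)\le\varphi(go).$$
So $g\eta$ lies in the boundary of one non-empty sublevel set of $\varphi$, and hence of all of them. By Lemma 3.1, every non-empty sublevel set is $X$. Thus $\varphi=0$, which proves the claim.

*Step 3.* The convergence $\varphi_n\to0$ is uniform on balls, since $X$ is proper. If $d(x,C_n)\ge\varepsilon$, then $\varphi_n$ varies by at least $\varepsilon$ on $\overline B(x,\varepsilon)$. Hence $d(x,C_n)\to0$ for every $x$, and $\limsup d_{h_n}(x)\le r$.

As $r>\tau$ was arbitrary, $d_{h_n}\to\tau$ pointwise. So $(h_n)$ is relatively compact in $\mathrm{Is}(X)$, and each of its limit points has constant displacement. By (F1), $h_n\to1$. ∎

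## 6. Proof of Theorem B

Let $a\in G$ have rank one.

*Proof of (1).* In a proper CAT(0) space, a group with no fixed boundary point has a minimal invariant convex set [CM1, Proposition 4.1]. By Proposition 4.2(1), it therefore suffices to show that the invariant Borel set
$$S=\{H: H\text{ is non-trivial, discrete, and fixes a point of }\partial X\}$$
is null. Suppose not, and restrict $\nu$ to $S$. As in the hyperbolic case treated in [GL], we play recurrence against discreteness.

Let $\check\lambda$ be the measure from Lemma 3.2. By Lemma 2.2 its support contains $a^\pm$. It has no atoms, since the atoms of maximal mass would form a finite invariant set. Hence $a^n\check\lambda\to\delta_{a^+}$, and $\check\lambda$ is contractible.

Apply Lemma 3.2 to
$$\ell(H,x)=\inf_{h\in H\setminus\{1\}}d_h(x).$$
Fix an $H\in S$ satisfying its conclusion, and let $\zeta\in\partial X$ be fixed by $H$. Replacing $a$ by $a^{-1}$ if necessary, assume $\zeta\ne a^+$. By (F6), there are an open neighbourhood $V$ of $a^+$ and a number $R_0$ such that every ray from $V\cap X$ to $\zeta$ meets $\overline B(o,R_0)$.

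For $\check\lambda$-almost every $\eta\in V$, there are points $x_i\in V\cap X$ converging to $\eta$, elements $h_i\in H\setminus\{1\}$, and a number $R$, such that $d_{h_i}(x_i)\le R$. The function $d_{h_i}$ is non-increasing along $[x_i,\zeta)$, so
$$d_{h_i}(o)\le R+2R_0.$$
Since $H$ is discrete, some element $h\neq1$ occurs infinitely often among the $h_i$. This element fixes $\eta$.

As $H$ is countable and $\check\lambda(V)>0$, some $h\in H\setminus\{1\}$ fixes a set of positive $\check\lambda$-measure pointwise. Apply Proposition 5.1 to $\check\mu$. Writing $v_n=g_n\cdots g_1$, we obtain $v_nhv_n^{-1}\to1$ with positive probability.

Fix a compatible metric on $\mathrm{Is}(X)$, and let $\delta(H)>0$ be the distance from $1$ to $H\setminus\{1\}$. Choose $H$ with law $\nu$, independently of the $g_i$. We have shown that $\delta(v_nHv_n^{-1})\to0$ with positive probability. But these variables all have the law of $\delta(H)$. By Fatou's lemma, that probability is at most $\nu\{\delta<\varepsilon\}$ for every $\varepsilon>0$, so it is zero. This is a contradiction. ∎

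*Proof of (2).* By Proposition 4.2(2), it suffices to show that $\nu(\mathcal P)=0$. Otherwise, conditioned on $\mathcal P$, the set $B_H$ is a random non-empty compact subset of $\partial X$ with $G$-invariant law and Tits diameter at most $\pi/2$.

If $a^-\in B_H$, then $B_H=\{a^-\}$ by (F6). If $a^-\notin B_H$, then $a^nB_H\to\{a^+\}$, and Poincaré recurrence gives $B_H=\{a^+\}$ almost surely. We obtain a $G$-invariant probability measure on $\{a^+,a^-\}$, contradicting Lemma 2.2. ∎

## 7. Proof of Theorem C

The group $G$ is discrete, hence countable. Proposition 5.1 gives:

$(\ast)$ *If $\lambda$ is a contractible stationary measure on $\mathcal C$, then every $h\in G\setminus\{1\}$ has a $\lambda$-null fixed set.*

*Proof of (1).* We use Furstenberg's construction of boundaries from minimal affine actions. Let $K$ be a minimal non-empty closed convex $G$-invariant subset of $\mathcal B$. Let $E$ be the closure of its set of extreme points.

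Some $f\in E$ has no minimum. Otherwise, choose a stationary measure on the compact space $E$ and apply Proposition 3.3 to $f\mapsto\operatorname{argmin}f$, which has a closed graph. This gives $0\in E$, contradicting Lemma 2.1.

Every probability measure $\lambda$ on $K$ is contractible. Indeed, let $b$ be its barycentre in $K$. By minimality, $K$ is the closed convex hull of $Gb$. By Milman's theorem, each extreme point $e$ is a limit of points $\gamma_nb$ with $\gamma_n\in G$. The only probability measure on $K$ with barycentre $e$ is $\delta_e$, so $\gamma_n\lambda\to\delta_e$. Hence the closure of $G\lambda$ contains $\delta_f$ for every $f\in E$.

An element $h\in H$ lies in the amenable radical of $H$ exactly when every finite set of its $H$-conjugates generates an amenable group. So the radical is a Borel equivariant function of $H$. Its law $\nu'$ is stationary and is carried by amenable subgroups.

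Consider the compact $G$-space
$$Q=\{(H,f):H\le G,\ f\in K,\ H\text{ fixes }f\}.$$
Every amenable subgroup fixes a point of $K$. So the probability measures on $Q$ that project to $\nu'$ form a non-empty compact convex set. Convolution by $\mu$ preserves this set, and therefore has a fixed point in it.

Let $\lambda$ be the $K$-marginal of that fixed point. It is stationary and contractible. By $(\ast)$, for every $h\ne1$,
$$\nu'\{H:h\in H\}\le\lambda(\operatorname{Fix}h)=0.$$
So the radical is almost surely trivial.

A non-trivial amenable uniformly recurrent subgroup would carry a stationary measure, which we have just excluded. A countable group with no such uniformly recurrent subgroup is C\*-simple [Ke]. ∎

*Proof of (2).* Write $w_n\nu\to\delta_{H_\omega}$. The conditional law of $H_\omega$ given $g_1,\dots,g_n$ is $w_n\nu$. By martingale convergence, for every bounded $\nu$-measurable function $\psi$,
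$$\int\psi\,d(w_n\nu)\to\psi(H_\omega)\quad\text{almost surely}.$$

Suppose $\nu(\mathcal P)>0$. Taking $\psi=1_{\mathcal P}$ gives $\nu(\mathcal P)=1$. Put $\lambda=\xi_*\nu$. Taking $\psi=\phi\circ\xi$, with $\phi$ ranging over a countable dense subset of $C(\partial X)$, gives $w_n\lambda\to\delta_{\xi(H_\omega)}$. So $\lambda$ is stationary and contractible.

The trivial group is not in $\mathcal P$, so some $h\ne1$ lies in $H$ with positive probability. Since $H$ fixes $\xi(H)$, we get $\lambda(\operatorname{Fix}h)>0$, contradicting $(\ast)$. Hence $\nu(\mathcal P)=0$, and Theorem A(1) finishes the proof. ∎

## 8. Proof of Theorem D

**The group $\Gamma$.** There is a Zariski-dense discrete closed surface group $\Gamma_0<\mathrm{SL}_3(\mathbb R)$ that acts cocompactly on a strictly convex domain $\Omega\subset\mathbb{RP}^2$. Its action on $\partial\Omega$ is topologically conjugate to a Fuchsian action on the circle; see [Be]. By [Ti, Theorem 3], $\Gamma_0$ contains a Zariski-dense free subgroup $\Gamma$ of rank two.

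The group $\Gamma$ fixes no point of $\partial X$, because stabilizers of boundary points are proper parabolic subgroups. A Zariski-dense group preserves no proper convex set in an irreducible symmetric space of higher rank [KL]. So $\Gamma$ is geometrically dense.

Since $\Gamma$ is finitely generated and has infinite index in $\Gamma_0$, its limit set $L\subset\partial\Omega$ is a Cantor set. It acts freely and properly discontinuously on $\partial\Omega\setminus L$. Choose non-degenerate closed arcs $I,J\subset\partial\Omega\setminus L$ such that all the arcs $\gamma I$ and $\gamma J$, for $\gamma\in\Gamma$, are pairwise disjoint. Choose distinct interior points $p,q$ of $I$.

**The generators.** For $z\in L$, let $P_z$ be the circle of projective lines through $z$. Let $\pi_z:\partial\Omega\setminus\{z\}\to P_z$ send $y$ to the line $zy$. This map is continuous. By strict convexity it is injective, and $z,p,q$ are not collinear.

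Let $a_z\in\mathrm{SL}_3(\mathbb R)$ have eigenlines $z,p,q$, with eigenvalues $1,t,t^{-1}$ respectively. We claim that for large $t$,
$$a_z^k\big(P_z\setminus\pi_z(I)\big)\subset\pi_z(I)\qquad\text{for all }z\in L\text{ and }k\ne0.\tag{3}$$

To see this, identify $P_z$ with the line $pq$ by intersection. Then $a_z$ acts as $\operatorname{diag}(t,t^{-1})$, independently of $z$. The arc $\pi_z(I)$ contains $p$ and $q$ in its interior, and its endpoints depend continuously on $z$. Since $L$ is compact, all these arcs contain a common neighbourhood of $\{p,q\}$. This gives (3) for large $t$. Fix such a $t$.

Define
$$c_{\gamma,z}=\gamma\,a_{\gamma^{-1}z}\,\gamma^{-1},\qquad H_z=\langle c_{\gamma,z}:\gamma\in\Gamma\rangle.$$
Every generator fixes $z$. So $H_z$ lies in a proper parabolic subgroup and fixes a point of $\partial X$. For $\sigma\in\Gamma$ we have $\sigma c_{\gamma,z}\sigma^{-1}=c_{\sigma\gamma,\sigma z}$, and hence $\sigma H_z\sigma^{-1}=H_{\sigma z}$.

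**Discreteness.** By (3), every non-zero power of $c_{\gamma,z}$ maps the complement of $\pi_z(\gamma I)$ in $P_z$ into $\pi_z(\gamma I)$. These arcs are pairwise disjoint, and they are disjoint from $\pi_z(J)$.

By ping-pong, every non-trivial reduced word in the generators maps $\pi_z(J)$ off itself. So $H_z$ is free of infinite rank. It is discrete, because elements of $H_z$ close to the identity keep a given interior point of $\pi_z(J)$ inside $\pi_z(J)$.

Finally, the generators depend continuously on $z$, so $z\mapsto H_z$ is Borel. For any $\mu$ on $\Gamma$, the compact space $L$ carries a $\mu$-stationary probability measure. Its image under $z\mapsto H_z$ is the required random subgroup. ∎
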